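\documentclass[12pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Gau}{\mathrm{Gau}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\MSPE}{\mathrm{MSPE}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{\bf Optimal prediction of copula-based spatial processes from noisy data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Copula-based hierarchical models are used to predict non-Gaussian spatial processes from noisy data, but their predictive distributions have mostly been studied by simulation. In this article, we find those distributions in the limit of dense sampling. The process is a smooth pointwise transformation of finitely many Mat\'ern fields, of any smoothness and in any dimension, and the data model is any natural exponential family. We prove that the predictive distribution merges in total variation with a Gaussian local-kriging distribution that can be computed without knowing the copula, the marginals, or the covariance parameters. For stationary processes, we obtain the exact asymptotic efficiency of kriging. With Gaussian measurement error, it is below one unless the process is Gaussian, although kriging is known to be asymptotically optimal when there is no error. We also prove a Bernstein--von Mises theorem for a Gaussian-copula model fitted to any fixed surface of matching regularity. It gives the exact cost, in accuracy and in coverage, of using that model when the copula is wrong.
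\end{abstract}

\section{Introduction}

Environmental variables are often skewed or bounded, and their spatial dependence may differ between low and high values. Spatial copulas describe such dependence separately from the marginal distributions (B\'ardossy, 2006; B\"ucher and Klein, 2026). Many of them, including the Gaussian, t, chi-squared, and Clayton-like copulas (Bevilacqua et al., 2024), come from a pointwise transformation of a few Gaussian fields. Pearse et al.\ (2025) placed Gaussian and t copulas at the process level of a Bayesian hierarchical model, which keeps measurement error apart from the process. In their simulations, the correct copula model predicted better than fixed rank kriging, and better than a Gaussian copula with the correct marginal family. This raises three general questions. What is the predictive distribution of such a model? How much does it gain over kriging? What is lost when the copula is wrong?

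For linear prediction, fixed-domain asymptotics has answered questions of this kind (Stein, 1988, 1999). For transformed Gaussian fields observed \textit{without} error, Hirano and Yajima (2013) and, much more generally, Bevilacqua and Araya (2026) proved that kriging is asymptotically as accurate as the conditional mean. The comparison is made through an oracle that sees the latent Gaussian values at the data locations. With noisy data, that oracle is an order of magnitude better than any predictor, and Bevilacqua and Araya (2026) leave observation error aside.

Results for noisy data need other structure. For Gaussian models, kriging is approximately a kernel smoother (Silverman, 1984; Stein, 1991), and the coverage of pointwise credible intervals is understood (Sniekers and van der Vaart, 2015; Yang et al., 2017). For diffusions indexed by time, there is a small-noise theory of nonlinear filtering and smoothing (Zeitouni, 1988; Picard, 1988). Shang and Cheng (2018) and Spokoiny and Panov (2019) approximate the whole posterior in exponential-family regression, for tuned or sufficiently smooth Gaussian priors and concave log-likelihoods. A latent spatial copula has no time ordering, its log-likelihood is usually not concave, and its latent fields may not be recoverable from the process.

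This article answers the three questions for dense data. First, the predictive distribution is asymptotically Gaussian, and the copula enters it only through one number, the local variance of the process, which sets a bandwidth. A single procedure reproduces the predictive distribution of every model in the class (Theorem \ref{thm:bvm}). Second, we find the exact asymptotic risks of the conditional mean and of kriging, and we show that the noise-free optimality of kriging fails under any fixed amount of measurement error (Theorem \ref{thm:risk}). Third, we find the predictive distribution of a Gaussian-copula model when the true surface is any fixed function of matching regularity (Theorem \ref{thm:freq}). This gives the error distribution and the coverage under a wrong copula (Corollary \ref{cor:wrong}). None of the results assumes concavity or a lower bound on the smoothness.

Section \ref{sec:model} defines the model and the local-kriging distribution, and Section \ref{sec:theory} states the results. Section \ref{sec:examples} applies them to common spatial copulas, and Section \ref{sec:discussion} discusses their scope. All proofs are in the Supplement.

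\section{Copula-based hierarchical model and local kriging}\label{sec:model}

Section \ref{sec:hier} gives the hierarchical model. Section \ref{sec:local} defines a Gaussian distribution from three local quantities, and Section \ref{sec:adapt} estimates them.

\subsection{Process model, data model, and design}\label{sec:hier}

Let $D\equiv(0,1)^d$, let $\nu,\kappa>0$, and put
\[
\alpha\equiv\nu+d/2,\qquad p\equiv d/(2\alpha)\in(0,1),\qquad h\equiv n^{-1/(2\alpha)},
\]
where $n$ is the number of observations. Let $W\equiv(W_1,\dots,W_k)^\top$ consist of independent mean-zero Gaussian fields on $\R^d$ with the Mat\'ern covariance function
\[
\mathrm{cov}(W_j(s),W_j(t))=(2\pi)^{-d}\int e^{\ii\omega^\top(s-t)}(\kappa^2+|\omega|^2)^{-\alpha}\,\d\omega.
\]
The \textit{process model} is $Y(s)\equiv G(s,W(s))$, for a measurable function $G$. Write $\nabla G$ for the gradient in the second argument. At the prediction location $s\in D$, we assume:
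\begin{itemize}
\item[(G)] Almost surely, $G$ is $C^\infty$ in a neighborhood of $(s,W(s))$, and the \textit{local variance} $a(s)\equiv|\nabla G(s,W(s))|^2$ is positive.
\end{itemize}
Taking $k=1$ and $G$ increasing in $w$ gives a Gaussian copula. A t copula is obtained by replacing $w$ with $\gamma^{-1/2}w$, where $\gamma$ is a Gamma variable, and it is treated below by giving $G$ a prior. Chi-squared and Clayton-like copulas are further choices of $G$. Dependence on $s$ allows smooth covariates and basis functions.

The \textit{data model} says that, given $Y(\cdot)$, the elements of $\Z\equiv(Z_1,\dots,Z_n)^\top$ are independent, and $Z_i$ has density $\exp\{\theta(y)z-\psi(\theta(y))\}$ at $y=Y(s_i)$, with respect to a fixed measure. This is a known natural exponential family, indexed by its mean $y$ in an open interval $\mathcal Y$ that contains the values of $G$. Its variance function is $V(y)=1/\theta'(y)>0$. Gaussian, Poisson, binomial, and Gamma data are included, and log-Gaussian errors become Gaussian after taking logarithms. We write
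\[
\sigma^2(s)\equiv V(Y(s))/q(s),
\]
where $q$ is the design density in the following assumption, which is in force throughout.
\begin{itemize}
\item[(D)] The sites $s_1,\dots,s_n\in D$ are non-random, and $q$ is a known positive Lipschitz density on $\bar D$. For each $\eta_0>0$ there is $\eta>0$ such that every cube $\mathcal C\subset D$ of volume at least $n^{\eta_0-1}$ contains $\{1+O(n^{-\eta})\}\,n\int_{\mathcal C}q$ sites, uniformly in $\mathcal C$.
\end{itemize}
Regular grids satisfy (D). By Chernoff's bound, so do almost all randomly thinned grids and almost all independent samples from $q$. The predictive distribution is written $[Y(s)\mid\Z]$.

\subsection{The local-kriging distribution}\label{sec:local}

Let $\hat F(\xi)\equiv\int e^{-\ii\xi^\top x}F(x)\,\d x$, and let $\B_L$ be the ball of radius $L$ about the origin. The equivalent kernel $K_\alpha$ of kriging is defined by $\hat K_\alpha(\xi)\equiv(1+|\xi|^{2\alpha})^{-1}$. Its value at the origin is
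\[
c_\alpha\equiv K_\alpha(0)=\frac{\mathrm{vol}(\B_1)}{(2\pi)^d}\,\frac{\pi p}{\sin(\pi p)}.
\]
Fix any integer $r\ge\alpha$. For a bandwidth $b>0$, define
\begin{equation}\label{eq:pred}
\hat Y(s;\alpha,b)\equiv\sum_{|s_i-s|\le b\log n}\varpi_iZ_i,\qquad
\varpi_i\equiv\frac{K_\alpha((s_i-s)/b)}{nq(s)b^d}+P(s_i).
\end{equation}
Here $P$ is the polynomial of degree at most $r$ for which the weights reproduce, at $s$, all polynomials of degree at most $r$. It is a small correction for the design. For positive numbers $a$ and $V$, the \textit{local-kriging distribution} is
\begin{equation}\label{eq:lk}
\mathcal N(s;\alpha,a,V)\equiv\Gau\big(\hat Y(s;\alpha,b),\,v\big),\qquad
b\equiv\Big\{\frac{V}{nq(s)a}\Big\}^{1/(2\alpha)},\quad v\equiv\frac{c_\alpha V}{nq(s)b^d}.
\end{equation}

\subsection{A version that does not use the process model}\label{sec:adapt}

We estimate $\nu$ and $a(s)$ from increments along a short transect, in the manner of Chan and Wood (2004). Let $\delta\equiv\exp(-\sqrt{\log n})$, $J\equiv\lfloor\delta^{-1/2}\rfloor$, $\mathbf e\equiv(1,0,\dots,0)^\top$, and $t_j\equiv s+(\delta^{1/2}+j\delta)\mathbf e$. Let $\bar Z_j$ be the average of the data in the cube with center $t_j$ and volume $n^{-1/2}$. For $l=1,2$, put
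\[
Q_l\equiv\frac1J\sum_{j=1}^J\Big\{\sum_{i=0}^r(-1)^i\binom ri\bar Z_{j+li}\Big\}^2,\qquad
C_r(\nu)\equiv\frac1{(2\pi)^d}\int\frac{|1-e^{\ii\xi_1}|^{2r}}{|\xi|^{2\nu+d}}\,\d\xi,
\]
and define
\[
\hat\nu\equiv\tfrac12\log_2(Q_2/Q_1),\qquad \hat a\equiv\frac{Q_1}{C_r(\hat\nu)\delta^{2\hat\nu}},\qquad
\hat{\mathcal N}(s)\equiv\mathcal N\big(s;\hat\nu+d/2,\hat a,V(\bar Z_0)\big).
\]
These quantities are well defined with probability tending to one, and they may be set arbitrarily otherwise. The distribution $\hat{\mathcal N}(s)$ is a form of moving-window kriging (Haas, 1990). It uses the data, the design, the variance function, and the bound $r$, and nothing else.

\section{Asymptotic theory of prediction}\label{sec:theory}

Sections \ref{sec:bvm}--\ref{sec:wrong} take the three questions in turn. All limits are as $n\to\infty$, and $\TV$ is the total-variation distance.

\subsection{The predictive distribution}\label{sec:bvm}

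\begin{theorem}\label{thm:bvm}
Assume (G), and let the data come from the model of Section \ref{sec:hier}. Then
\begin{equation}\label{eq:bvm}
E\,\TV\big([Y(s)\mid\Z],\ \hat{\mathcal N}(s)\big)\to0,
\end{equation}
and the variance $\hat v$ of $\hat{\mathcal N}(s)$ satisfies
\[
h^{-2\nu}\hat v\to c_\alpha\,a(s)^p\,\sigma(s)^{2(1-p)}\quad\text{in probability}.
\]
Moreover, \eqref{eq:bvm} holds for the fully Bayesian predictive distribution when $(k,G,\kappa,\nu)$ is drawn from any prior under which (G) and $\alpha\le r$ hold almost surely.
\end{theorem}

Hence, where data are dense, exact knowledge of the copula, the marginals, and the covariance parameters gives no first-order advantage over $\hat{\mathcal N}(s)$. Tail dependence, asymmetry, and skewness matter only through $a(s)$.

The proof reveals all of $W$ except one Gaussian coordinate, which leaves a one-parameter Bayesian problem. For a least favorable coordinate, the posterior in that problem turns out not to depend, asymptotically, on what was revealed. Least favorable directions are familiar from Bayesian information bounds (Van Trees, 1968) and semiparametric Bernstein--von Mises theorems (Castillo, 2012).

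\subsection{The efficiency of kriging}

By \textit{kriging} we mean the best affine predictor of $Y(s)$ from $\Z$, computed with the true means and covariances. Let $\MSPE_{\mathrm K}$ be its mean squared prediction error, and let $\MSPE_{\mathrm{opt}}$ be that of $E(Y(s)\mid\Z)$.

\begin{theorem}\label{thm:risk}
Let $G(s,w)=G(w)$ be $C^\infty$ on $\R^k$, with $\nabla G\ne0$ almost everywhere. Suppose that $G$, each of its derivatives, and $V\circ G$ have bounds of the form $Ce^{C|w|}$. Write $a=a(s)$ and $V=V(Y(s))$. Then
\begin{align}
h^{-2\nu}\,\MSPE_{\mathrm{opt}}&\to c_\alpha\,q(s)^{p-1}\,E(a^pV^{1-p}),\label{eq:opt}\\
h^{-2\nu}\,\MSPE_{\mathrm K}&\to c_\alpha\,q(s)^{p-1}\,(Ea)^p(EV)^{1-p}.\label{eq:krig}
\end{align}
Consequently, the asymptotic efficiency of kriging is
\begin{equation}\label{eq:eff}
\frac{E(a^pV^{1-p})}{(Ea)^p(EV)^{1-p}},
\end{equation}
which equals one if and only if $a/V$ is almost surely constant. With Gaussian measurement error, it equals one if and only if $G$ is affine.
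\end{theorem}

For Gaussian errors, \eqref{eq:eff} does not depend on the error variance. The efficiency of one found by Bevilacqua and Araya (2026) for exact data is therefore not the limit of the efficiencies for small errors. With exact data, multiplying the covariance by a constant leaves the kriging weights unchanged. With noisy data, it changes the bandwidth, and a linear predictor cannot adjust its bandwidth to the realization.

\subsection{Prediction under the wrong copula}\label{sec:wrong}

Now let the working model be the Gaussian-copula model $Y(s)=g(W(s))$, where $k=1$ and the anamorphosis $g:\R\to\mathcal Y$ is $C^\infty$ with $g'>0$. Write $[Y(s)\mid\Z]_g$ for its predictive distribution. The data come from the data model with a fixed surface $y_0$ in place of $Y$.

Let $m\equiv\lfloor\alpha\rfloor$ and $\beta_0\equiv\min(\nu,1)/2$, and let $C^\beta$ denote the H\"older class. Define
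\[
\osc_\rho(y;s)\equiv\inf_{\deg P\le m}\|y(s+\rho\,\cdot)-P\|_{C^{\beta_0}(\B_1)},
\]
where the infimum is over polynomials. We call a function $y$ on $\R^d$ \textit{$\nu$-regular} if it has compact support, belongs to $C^\beta$ for all $\beta<\nu$, and satisfies $\int\osc_\rho(y;s)^2\,\d s=O(\rho^{2\nu})$ as $\rho\to0$. After multiplication by a smooth cutoff, every function in $C^\nu$ is $\nu$-regular, and so is almost every path of a smooth transformation of $W$.

\begin{theorem}\label{thm:freq}
Let $y_0$ be $\nu$-regular, with $y_0(\bar D)\subset g(\R)$, and put $a_g(s)\equiv g'(g^{-1}(y_0(s)))^2$. Then
\[
\int_DE_{y_0}\,\TV\Big([Y(s)\mid\Z]_g,\ \mathcal N\big(s;\alpha,a_g(s),V(y_0(s))\big)\Big)\,\d s\to0.
\]
\end{theorem}

Thus a Gaussian-copula model acts as a rule for choosing the bandwidth from the level of the surface, whether or not that rule suits the data. The proof transfers local estimates from the model to the true distribution by an entropy inequality, an idea taken from the theory of hydrodynamic limits (Guo et al., 1988).

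\begin{corollary}\label{cor:wrong}
Let the data come from a process $Y_0(s)=G_0(W^0(s))$ of the kind in Section \ref{sec:hier}, with the same $\nu$ and with local variance $a>0$. Suppose that, almost surely, $G_0$ is $C^\infty$ near $W^0(\bar D)$ and $Y_0(\bar D)\subset g(\R)$. Let $s$ be uniform on $D$, let $\tilde Y$ be the median of $[Y(s)\mid\Z]_g$, and evaluate $a_g$ and $\sigma^2$ at $Y_0(s)$. Then $h^{-\nu}\{\tilde Y-Y_0(s)\}$ converges in distribution to a mean-zero Gaussian scale mixture with random variance
\begin{equation}\label{eq:wrong}
c_\alpha\,\sigma^{2(1-p)}\,a_g^{\,p}\,(1-p+p\,a/a_g).
\end{equation}
The equal-tailed prediction interval with nominal coverage $2\Phi(z)-1$ has limiting coverage
\[
E\big[2\Phi\big(z\,(1-p+p\,a/a_g)^{-1/2}\big)-1\big].
\]
\end{corollary}

By the arithmetic--geometric mean inequality, \eqref{eq:wrong} is at least the optimal variance $c_\alpha\sigma^{2(1-p)}a^p$, with equality exactly when $a_g=a$. Since $a_g$ is a function of $Y_0(s)$, the same inequality after conditioning shows that, for every $g$, the expectation of \eqref{eq:wrong} is at least
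\begin{equation}\label{eq:bestg}
c_\alpha\,E\big[\sigma^{2(1-p)}\{E(a\mid Y_0(s))\}^p\big].
\end{equation}

\section{Application to common spatial copulas}\label{sec:examples}

Table \ref{tab:eff} evaluates \eqref{eq:eff} for several models. For log-Gaussian processes with additive errors, the efficiency of kriging tends to zero as the variance of $\log Y(s)$ grows. Multiplicative Gamma errors restore full efficiency, because they make $a/V$ constant.

\begin{table}[ht]
\centering
\caption{Asymptotic efficiency of kriging, where $\varsigma^2$ is the variance of $\log Y(s)$. The last column has $d=2$, $\nu=1$, $\varsigma^2=2$, and $k=2$ for the chi-squared process.\vspace{3pt}}\label{tab:eff}
\begin{tabular}{|llcc|}
\hline
Process & Data model & Efficiency & Example\\
\hline
Log-Gaussian & Gaussian & $\exp\{-2p(1-p)\varsigma^2\}$ & 0.37\\
Log-Gaussian & Poisson & $\exp\{-p(1-p)\varsigma^2/2\}$ & 0.78\\
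Log-Gaussian & Gamma & $1$ & 1.00\\
Chi-squared, $|W|^2$ & Gaussian & $\Gamma(k/2+p)/\{\Gamma(k/2)(k/2)^p\}$ & 0.89\\
\hline
\end{tabular}
\end{table}

Corollary \ref{cor:wrong} shows when a non-Gaussian copula is needed. Take Gaussian errors. For the t copula, $Y_0=F^{-1}(T(\gamma^{-1/2}W/\mathrm{sd}(W)))$, where $F$ is the marginal distribution function and $T$ is that of the t distribution. The Gaussian-copula model with the same $F$ and the same Mat\'ern field has
\[
\frac a{a_g}=\frac1\gamma\Big\{\frac{T'(T^{-1}(U))}{\Phi'(\Phi^{-1}(U))}\Big\}^2,\qquad U\equiv F(Y_0(s)).
\]
This ratio is not identically one, so the model is inefficient, in line with the simulations of Pearse et al.\ (2025). However, given $\gamma$, the process $Y_0$ follows a Gaussian copula with a different anamorphosis, and that anamorphosis loses nothing. Likewise, the chi-squared process has $a=4Y_0$. A Gaussian copula with $g(w)=w^2$ for $w\ge w_1>0$ is therefore first-order optimal wherever $Y_0>w_1^2$.

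The Clayton-like copula is different. It is the copula of $Y_0=(W_3^2+\dots+W_k^2)/|W|^2$, for which $a=4Y_0(1-Y_0)/|W|^2$, with $|W(s)|$ independent of $Y_0(s)$. Let $d=2$, $\nu=1$, and $k=3$, so that $W$ almost surely has no zeros. By \eqref{eq:bestg}, no anamorphosis gives a Gaussian-copula model an efficiency, in terms of limiting error variance, above $E|W(s)|^{-1}/(E|W(s)|^{-2})^{1/2}=(2/\pi)^{1/2}\approx0.80$.

\section{Discussion and conclusion}\label{sec:discussion}

For dense, noisy data, a copula-based hierarchical model contributes a local bandwidth to prediction and, to first order, nothing more. Getting this bandwidth right can reduce the risk of kriging by an arbitrarily large factor. It can be learned from the data without a copula model.

The results have limits. They concern interior points of densely sampled regions, and not prediction across large gaps, where the whole copula can matter. The latent fields are isotropic Mat\'ern fields, so fixed-rank models with white noise inside the copula are not covered as they stand. Theorem \ref{thm:freq} treats a working model with fixed parameters, and it averages over locations. Finally, the estimators in Section \ref{sec:adapt} were chosen for a short proof and converge slowly, so a well-specified copula model may do much better in moderate samples.

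\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item B\'ardossy, A. (2006). Copula-based geostatistical models for groundwater quality parameters. \textit{Water Resour. Res.} 42, W11416.
\item Barron, A. R. (1998). Information-theoretic characterization of Bayes performance and the choice of priors in parametric and nonparametric problems. \textit{Bayesian Statistics 6}, 27--52.
\item Bevilacqua, M., Alvarado, E. and Caama\~no-Carrillo, C. (2024). A flexible Clayton-like spatial copula with application to bounded support data. \textit{J. Multivariate Anal.} 201, 105277.
\item Bevilacqua, M. and Araya, H. (2026). Kriging beyond Gaussianity: fixed-domain asymptotic optimality. arXiv:2610.24115.
\item Bogachev, V. I. (1998). \textit{Gaussian Measures}. American Mathematical Society.
\item Bony, J.-M. (1981). Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires. \textit{Ann. Sci. \'Ec. Norm. Sup\'er.} 14, 209--246.
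\item B\"ucher, A. and Klein, N. (2026). Copulas for geostatistical data: foundations, modeling principles and statistical inference. arXiv:2607.23063.
\item Castillo, I. (2012). A semiparametric Bernstein--von Mises theorem for Gaussian process priors. \textit{Probab. Theory Related Fields} 152, 53--99.
\item Chan, G. and Wood, A. T. A. (2004). Estimation of fractal dimension for a class of non-Gaussian stationary processes and fields. \textit{Ann. Statist.} 32, 1222--1260.
\item Dupont, T. and Scott, R. (1980). Polynomial approximation of functions in Sobolev spaces. \textit{Math. Comp.} 34, 441--463.
\item Guo, M. Z., Papanicolaou, G. C. and Varadhan, S. R. S. (1988). Nonlinear diffusion limit for a system with nearest neighbor interactions. \textit{Comm. Math. Phys.} 118, 31--59.
\item Haas, T. C. (1990). Kriging and automated variogram modeling within a moving window. \textit{Atmos. Environ.} 24A, 1759--1769.
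\item Hirano, T. and Yajima, Y. (2013). Covariance tapering for prediction of large spatial data sets in transformed random fields. \textit{Ann. Inst. Statist. Math.} 65, 913--939.
\item Pearse, A. R., Gunawan, D. and Cressie, N. (2025). Bayesian copula-based spatial random effects models for inference with complex spatial data. arXiv:2511.02551.
\item Picard, J. (1988). Nonlinear filtering and smoothing with high signal-to-noise ratio. In \textit{Stochastic Processes in Physics and Engineering}. Reidel.
\item Shang, Z. and Cheng, G. (2018). Gaussian approximation of general non-parametric posterior distributions. \textit{Inf. Inference} 7, 509--529.
\item Silverman, B. W. (1984). Spline smoothing: the equivalent variable kernel method. \textit{Ann. Statist.} 12, 898--916.
\item Sniekers, S. and van der Vaart, A. (2015). Credible sets in the fixed design model with Brownian motion prior. \textit{J. Statist. Plann. Inference} 166, 78--86.
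\item Spokoiny, V. and Panov, M. (2019). Accuracy of Gaussian approximation in nonparametric Bernstein--von Mises theorem. arXiv:1910.06028.
\item Stein, M. L. (1988). Asymptotically efficient prediction of a random field with a misspecified covariance function. \textit{Ann. Statist.} 16, 55--63.
\item Stein, M. L. (1991). A kernel approximation to the kriging predictor of a spatial process. \textit{Ann. Inst. Statist. Math.} 43, 61--75.
\item Stein, M. L. (1999). \textit{Interpolation of Spatial Data}. Springer.
\item van der Vaart, A. and van Zanten, H. (2011). Information rates of nonparametric Gaussian process methods. \textit{J. Mach. Learn. Res.} 12, 2095--2119.
\item Van Trees, H. L. (1968). \textit{Detection, Estimation, and Modulation Theory, Part I}. Wiley.
\item Yang, Y., Bhattacharya, A. and Pati, D. (2017). Frequentist coverage and sup-norm convergence rate in Gaussian process regression. arXiv:1708.04753.
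\item Zeitouni, O. (1988). Approximate and limit results for nonlinear filters with small observation noise: the linear sensor and constant diffusion coefficient case. \textit{IEEE Trans. Automat. Control} 33, 595--599.
\end{list}}

\newpage
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\section*{{\Large Supplementary information}}

Section \ref{sec:prelim} collects analytic lemmas. Section \ref{sec:line} proves a proposition that covers both correct and incorrect models, and Section \ref{sec:proofs} deduces the results of the main article.

\section{Preliminary results}\label{sec:prelim}

The constants $C$ and $\eta>0$ may change from line to line. We write $K=K_\alpha$, $c=c_\alpha$, $q=q(s)$, $x_i=(s_i-s)/h$, and $F^\lambda=\lambda^{-d}F(\cdot/\lambda)$. The $L^2$ norm is $\|\cdot\|$, and the Cameron--Martin norm of $W$ is given by
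\[
\|f\|_H^2=(2\pi)^{-d}\int|\hat f(\omega)|^2(\kappa^2+|\omega|^2)^\alpha\,\d\omega.
\]
Note that $nh^d=h^{-2\nu}$. Cutting $\B_L$ into cubes of side $n^{-\eta'}$, with $0<d\eta'<1-p$, and applying (D) gives
\begin{equation}\label{eq:riem}
\Big|\frac1{nqh^d}\sum_{x_i\in\B_L}F(x_i)-\int_{\B_L}F\Big|\le n^{-\eta}\,\|F\|_{C^{\beta_0}(\B_L)}
\end{equation}
for large $n$, all $L\le\log^2n$, and all $s$ at distance at least $2h\log^2n$ from the boundary of $D$.

\subsection{Kernels}

For $\mu\in(\alpha,2\alpha)$, let $\|F\|_\mu^2\equiv\int F(x)^2(1+|x|)^{2\mu+d}\,\d x$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\int|F(x)|(1+|x|)^{\mu'}\,\d x\le C\|F\|_\mu,\qquad\mu'<\mu.
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $\mu\in(\alpha,2\alpha)$.
\begin{enumerate}
\item[(i)] For $\alpha'$ near $\alpha$ and $\lambda>0$, the kernel $K_{\alpha'}^\lambda$ depends continuously on $(\alpha',\lambda)$ in $\|\cdot\|_\mu$, and it is locally bounded in $C^{\beta_0}(\R^d)$. Its integral is one, and its moments of orders in $[1,\mu)$ vanish.
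\item[(ii)] For each $\eps>0$, there is an even $\varphi\in C_c^\infty(\R^d)$, with integral one and vanishing moments of orders $1,\dots,m$, such that $\|\varphi-K\|_\mu\le\eps$ and
\[
\sup\Psi+\int\Psi\le\eps^2,\qquad\text{where }\ \Psi(\xi)\equiv\frac{|\hat\varphi(\xi)(1+|\xi|^{2\alpha})-1|^2}{|\xi|^{2\alpha}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The norm $\|F\|_\mu$ is equivalent to the Sobolev norm of $\hat F$ of order $\mu+d/2$. Away from the origin, $\hat K$ is smooth with square-integrable derivatives. Near the origin, cut $1-\hat K$ smoothly into pieces supported where $|\xi|\asymp2^{-j}$. The $j$-th piece has Sobolev norm $O(2^{-j(2\alpha-\mu)})$, which is summable. These bounds are locally uniform in $(\alpha',\lambda)$, and each piece is continuous in these parameters. The H\"older bound follows from $\int|\xi|^{\beta_0}\hat K<\infty$. The moments exist by \eqref{eq:cs}, and $1-\hat K=O(|\xi|^{2\alpha})$ gives their values.

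(ii) Let $\Theta\in C_c^\infty$ be even, with $0\le\Theta\le1$ and $\Theta=1$ on $\B_1$. Put $\hat K_1(\xi)=\hat K(\xi)\Theta(\xi/T)$. For large $T$, $\|K_1-K\|_\mu$ is small, and the function $\Psi$ formed from $K_1$ is at most $|\xi|^{-2\alpha}1(|\xi|\ge T)$, which has small supremum and integral. The kernel $K_1$ has the same moments as $K$, and all its derivatives have finite $\|\cdot\|_\mu$ norm. Let $\varphi$ be $K_1\Theta(\cdot/T')$ plus an even correction, from a fixed finite-dimensional subspace of $C_c^\infty$, that restores the moments of orders $0,\dots,m$. As $T'\to\infty$, every derivative of $\varphi-K_1$ tends to zero in $\|\cdot\|_\mu$. By \eqref{eq:cs} and the matching moments, $|\hat\varphi-\hat K_1|\le o(1)\min(|\xi|^\alpha,|\xi|^{-j})$ for each $j$. Hence the change in $\Psi^{1/2}$ tends to zero uniformly and in $L^2$.
\end{proof}

From now on, $\mu$ is fixed and $\varphi=\varphi_\eps$ is as in Lemma \ref{lem:kernel}. Evaluating Beta integrals for $K$, and using $|\hat\varphi-\hat K|=\Psi^{1/2}|\xi|^\alpha/(1+|\xi|^{2\alpha})$, we find that, as $\eps\to0$,
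\begin{equation}\label{eq:const}
\begin{gathered}
\varphi(0)\to c,\qquad\|\varphi\|^2\to\|K\|^2=(1-p)c,\\
(2\pi)^{-d}\!\int|\xi|^{2\alpha}\hat\varphi^2\to pc,\qquad(2\pi)^{-d}\!\int(1-\hat\varphi)^2|\xi|^{-2\alpha}\to pc.
\end{gathered}
\end{equation}
The last integrand is bounded uniformly in $\xi$ and $\eps\le1$.

\subsection{Local polynomial approximation}

Part (iii) of the next lemma is an elementary local form of the linearization of Bony (1981). Fix a non-integer $\beta\in(\beta_0,\nu)$ with $\beta+\min(\beta,1)>\nu$. The paths of $W$ are locally in $C^\beta$.

\begin{lemma}\label{lem:osc}
\begin{enumerate}
\item[(i)] $E\,\osc_\rho(W;s)^j\le C_j\rho^{j\nu}$, for all $j\ge1$ and $\rho>0$.
\item[(ii)] $\int\osc_\rho(f;s)^2\,\d s\le C\rho^{2\nu+d}\|f\|_H^2$.
\item[(iii)] Let $w$ be $C^\beta$ near $s$, let $G$ be $C^\infty$ near $(s,w(s))$, and put $y=G(\cdot,w(\cdot))$. For all small $\rho$, there is a polynomial $P$ of degree at most $\nu$ with
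\[
\|y(s+\rho\,\cdot)-\nabla G(s,w(s))^\top w(s+\rho\,\cdot)-P\|_{C^{\beta_0}(\B_1)}\le C_0\rho^{\nu+\eta}.
\]
Here $C_0$ is bounded by a polynomial in the local $C^\beta$ norm of $w$ and in bounds for finitely many derivatives of $G$. In particular, $\osc_\rho(y;s)\le C_0\{\osc_\rho(w;s)+\rho^\nu\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In the spectral representation of $W(s+\rho x)$, subtract from $e^{\ii\rho\omega^\top x}$ its Taylor polynomial of degree $m$ when $\rho|\omega|\le1$. The resulting Gaussian field $R(x)$ differs from $W(s+\rho x)$ by a polynomial. The spectral density is at most $|\omega|^{-2\alpha}$, and $m+1>\nu$. Hence $E|R(0)|^2\le C\rho^{2\nu}$ and $E|R(x)-R(x')|^2\le C\rho^{2\nu}|x-x'|^{3\beta_0}$ on $\B_1$. Kolmogorov's continuity criterion gives the claim.

(ii) On a ball, the distance in the Sobolev space $H^\alpha$ to the polynomials of degree less than $\alpha$ is at most a constant times the top-order $H^\alpha$ seminorm (Dupont and Scott, 1980). Also, $H^\alpha(\B_1)$ embeds in $C^{\beta_0}(\B_1)$. By scaling, $\osc_\rho(f;s)^2$ is at most $C\rho^{2\nu}$ times the squared seminorm of $f$ on $s+\B_\rho$. Integrate over $s$.

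(iii) Write $w=P_0+R$, where $P_0$ is the Taylor polynomial at $s$ of degree $\lfloor\beta\rfloor$. Then
\[
y(t)=G(t,P_0(t))+\nabla G(s,w(s))^\top R(t)+R(t)^\top\!\int_0^1\{\nabla G(t,P_0(t)+\tau R(t))-\nabla G(s,w(s))\}\,\d\tau.
\]
As functions of $x=(t-s)/\rho$, the two factors in the last term have $C^{\beta_0}(\B_1)$ norms $O(\rho^\beta)$ and $O(\rho^{\min(\beta,1)})$. The first term is smooth, so it is within $O(\rho^{\lfloor\nu\rfloor+1})$ of its Taylor polynomial of degree $\lfloor\nu\rfloor$.
\end{proof}

\section{The predictive distribution along a line}\label{sec:line}

We treat two settings together. Each has a true latent surface $w_0$ and an approximation $w^*$ to $w_0(s)$.

\textit{Setting I.} The location $s$ is fixed, the data come from Section \ref{sec:hier}, and (G) holds. Put $w_0=W$ and $w^*=W(s+h^{1/2}\mathbf e)$.

\textit{Setting II.} The hypotheses of Theorem \ref{thm:freq} hold, $G(t,w)=g(w)$, and $W$ is a draw from the posterior of the working model. The location $s$ is uniform on $D$ and independent of $(\Z,W)$. Let $w_0$ be $g^{-1}(y_0)$ times a smooth cutoff that equals one near $\bar D$; it is $\nu$-regular by Lemma \ref{lem:osc}(iii). Put $w^*=w_0(s)$.

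In both settings, $y_0=G(\cdot,w_0(\cdot))$ on $D$ and $Y=G(\cdot,W(\cdot))$. Given $(s,w_0)$, the errors $e_i\equiv Z_i-y_0(s_i)$ are independent with mean zero. Given $(s,\Z)$, the field $W$ follows the posterior. Below, $\nabla G$, $a$, $V$, and $\sigma^2$ are evaluated at $(s,w_0(s))$, and $\lambda_*\equiv(\sigma^2/a)^{1/(2\alpha)}$.

We write $o_\eps(1)$ for a quantity that tends to zero in probability when $n\to\infty$ and then $\eps\to0$. Let $\mathcal G_\eps$ be the set of points $e^{j\eps}$, with $j$ an integer, that lie between $1/\log(1/\eps)$ and $\log(1/\eps)$. For $\lambda\in\mathcal G_\eps$, put $b=\lambda h$ and $\varphi_b(t)=\varphi((t-s)/b)$, and define
\begin{align*}
B_\lambda(w)&\equiv b^{-\nu}\Big\{\int\varphi(x)w(s+bx)\,\d x-w(s)\Big\},&
N_\lambda&\equiv\frac{b^{-\nu}}{nqb^d}\sum_i\varphi_b(s_i)e_i,\\
X_\lambda(w)&\equiv b^\nu\int\{(\kappa^2-\Delta)^\alpha\varphi_b\}(t)\,w(t)\,\d t,&
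\Lambda_\lambda(w)&\equiv X_\lambda(w)+B_\lambda(w).
\end{align*}
Under the prior, the components of $B_\lambda(W)$ and $\Lambda_\lambda(W)$ are stationary in $s$. With $\xi=b\omega$ and $M_b(\xi)=(b^2\kappa^2+|\xi|^2)^\alpha$, their spectral densities are $b^d(1-\hat\varphi)^2/M_b$ and $b^d\{\hat\varphi(1+M_b)-1\}^2/M_b$. Now $\hat\varphi\,(M_b-|\xi|^{2\alpha})/M_b^{1/2}\to0$ uniformly and in $L^2$ as $b\to0$. So Lemma \ref{lem:kernel} and \eqref{eq:const} give, for large $n$ and for $f$ with $\|f\|_H\le1$,
\begin{equation}\label{eq:spec}
E|\Lambda_\lambda(W)|^2+\eps^2E|B_\lambda(W)|^2\le C\eps^2,\qquad
\int\big(|\Lambda_\lambda(f)|^2+\eps^2|B_\lambda(f)|^2\big)\,\d s\le C\eps^2b^d,
\end{equation}
where the expectations are under the prior and $C$ does not depend on $\eps$ or $\lambda$.

\subsection{Expansion of the local-kriging predictor}

\begin{lemma}\label{lem:smooth}
Let $\lambda_0>0$ be a function of $(s,w_0(s))$, and let $\lambda\in\mathcal G_\eps$ be a function of $(s,w_0)$ with $\lambda-\lambda_0=o_\eps(1)$. Let $\hat\alpha$ and $\hat b$ be functions of $(s,w_0)$ and of the data farther than $\delta^{1/2}/2$ from $s$, with $\hat\alpha\to\alpha$ and $\hat b/h-\lambda_0\to0$ in probability. Put $\hat Y=\hat Y(s;\hat\alpha,\hat b)$. Then $h^{-\nu}\{\hat Y-y_0(s)\}$ is tight, and
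\begin{equation}\label{eq:expand}
h^{-\nu}\{\hat Y-y_0(s)\}=\lambda^\nu\{\nabla G^\top B_\lambda(w_0)+N_\lambda\}+o_\eps(1).
\end{equation}
In Setting I, the left side converges in distribution, jointly with $W(s)$. Given $W(s)$, the limit is Gaussian with mean zero and variance
\begin{equation}\label{eq:limvar}
c\,\{p\,a\lambda_0^{2\nu}+(1-p)\sigma^2\lambda_0^{-d}\}.
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1: the surface.} For $1\le2^j\le2\log^2n$, let $o_j=h^{-\nu}\osc_{2^jh}(y_0;s)$. By Lemma \ref{lem:osc} or $\nu$-regularity, with probability tending to one, $o_j\le C_0\tilde o_j$ for all these $j$, where $C_0$ is tight and $E\tilde o_j\le C2^{j\nu}$. Let $P_j(x)$, with $x=(t-s)/h$, attain the infimum in $\osc_{2^jh}(y_0;s)$, and put $R(x)=h^{-\nu}\{y_0(s+hx)-P_0(x)\}$. Writing $P_j-P_0$ as a telescoping sum gives
\[
\|R\|_{C^{\beta_0}(\B_{2^j})}\le C\sum_{i\le j}2^{(j-i)m}o_i.
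\]
Fix $\mu'\in(\alpha,\mu)$. Since $m,\nu\le\alpha$, the sum $R_*\equiv\sum_j2^{-j\mu'}\|R\|_{C^{\beta_0}(\B_{2^j})}$ is tight. On $\B_{\log^2n}$, the H\"older norm of $R$ is at most $R_*$ times a power of $\log n$. By \eqref{eq:cs}, $|\int FR|\le CR_*\|F\|_\mu$ for every $F$ supported in that ball.

\textit{Step 2: the weights.} Let $\hat\lambda=\hat b/h$ and $L=\hat\lambda\log n$. The weights are $\varpi_i=F_n(x_i)/(nqh^d)$, where $F_n=(K_{\hat\alpha}^{\hat\lambda}+P)1_{\B_L}$ for a polynomial $P$. Apply Lemma \ref{lem:kernel}(i) with a non-integer $\mu''\in(\mu,2\alpha)$. By the Cauchy--Schwarz inequality, each moment of order $j\le r$ of $K_{\hat\alpha}^{\hat\lambda}1_{\B_L}$ is within $O_P(L^{j-\mu''})$ of its target, which is one for $j=0$ and zero otherwise. By \eqref{eq:riem}, the same holds for the sums over the sites. Also by \eqref{eq:riem}, the normalized Gram matrix of the monomials in $x_i/L$ converges to a nonsingular limit. Hence $P$ exists and $\sup_{\B_L}|P|=O_P(L^{-\mu''-d})$, so $\|P1_{\B_L}\|_\mu=O_P(L^{\mu-\mu''})$. It follows that
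\[
\|F_n-K^{\lambda_0}\|_\mu=o_P(1),\qquad\|F_n-\varphi^\lambda\|_\mu=o_\eps(1).
\]

\textit{Step 3: the expansion.} The weights reproduce $P_0$, so \eqref{eq:riem} gives
\[
h^{-\nu}\{\hat Y-y_0(s)\}=\int F_nR-R(0)+h^{-\nu}\sum_i\varpi_ie_i+o_P(1).
\]
With probability tending to one, the window is disjoint from the data used for $(\hat\alpha,\hat b)$. Condition on those data and on $(s,w_0)$. The noise term then has mean zero and variance $\sigma^2\|F_n\|^2+o_P(1)$, which proves tightness. Its difference from $\lambda^\nu N_\lambda$ has conditional variance $\sigma^2\|F_n-\varphi^\lambda\|^2+o_P(1)$. By Steps 1 and 2,
\[
\int F_nR-R(0)=\int\varphi^\lambda R-R(0)+o_\eps(1)=\lambda^\nu B_\lambda(y_0)+o_\eps(1).
\]
Finally, $B_\lambda$ annihilates polynomials of degree at most $m$, so $B_\lambda(y_0)=\nabla G^\top B_\lambda(w_0)+o_P(1)$ by Lemma \ref{lem:osc}(iii). This proves \eqref{eq:expand}.

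\textit{Step 4: the limit.} In Setting I, take $\lambda$ to be the point of $\mathcal G_\eps$ nearest to $\lambda_0$. Given $W$, Lyapunov's theorem shows that $N_\lambda$ is asymptotically $\Gau(0,\sigma^2\|\varphi\|^2\lambda^{-2\alpha})$. For each of the finitely many grid points, $B_\lambda(W)$ is Gaussian with independent components, whose variances tend to the last integral in \eqref{eq:const}. It is asymptotically independent of $W(s)$. Indeed, $|1-\hat\varphi(\xi)|\le C|\xi|^{\nu'}$ for some $\nu'\in(\nu,2\nu)$, so their covariance is $O(b^{\nu'-\nu})$. Letting $\eps\to0$ in \eqref{eq:expand} gives \eqref{eq:limvar}.
\end{proof}

\subsection{Asymptotic normality}

\begin{proposition}\label{prop:line}
In Setting I or II, suppose that
\begin{enumerate}
\item[(a)] for each $L$, the function $\zeta(x)\equiv h^{-\nu}(W-w_0)(s+hx)$ is tight in $C(\B_L)$;
\item[(b)] $\displaystyle\lim_{\eps\to0}\limsup_{n\to\infty}\sum_{\lambda\in\mathcal G_\eps}E\big(|\Lambda_\lambda(W)|^2+\eps^2|B_\lambda(W)|^2\big)=0$.
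\end{enumerate}
Let $\hat Y$ be as in Lemma \ref{lem:smooth}, with $\lambda_0=\lambda_*$. Suppose that $\hat Y$ and $\hat v$ are functions of $(s,\Z)$, and that $h^{-2\nu}\hat v-ca\lambda_*^{2\nu}\to0$ in probability. Then
\[
E\,\TV\big([Y(s)\mid s,\Z],\ \Gau(\hat Y,\hat v)\big)\to0.
\]
\end{proposition}

\begin{proof}
\textit{Step 1: the line.} Evaluate $\nabla G/|\nabla G|$ and $\lambda_*$ with $w^*$ in place of $w_0(s)$. Let $u$ be the resulting unit vector, and let $\lambda$ be the grid point nearest to the resulting value of $\lambda_*$; use fixed defaults if these are undefined. Then $\nabla G=a^{1/2}u+o_P(1)$. The ratio $A\equiv(\lambda/\lambda_*)^{2\alpha}=a\lambda^{2\alpha}/\sigma^2$ satisfies $|A-1|\le C\eps$, outside an event whose probability vanishes as $n\to\infty$ and then $\eps\to0$.

Put $f=b^\nu\varphi_bu$ and $X(w)=u^\top X_\lambda(w)$, so that $X(f)=\|f\|_H^2=(2\pi)^{-d}\int M_b\hat\varphi^2$. For large $n$, $f$ vanishes at $s+h^{1/2}\mathbf e$. Therefore, under the prior and given $(s,w^*)$, the variable $X(W)$ is $\Gau(0,\|f\|_H^2)$ and is independent of $W^\perp\equiv W-X(W)f/\|f\|_H^2$. Let $\mathcal L$ be the $\sigma$-field generated by $(s,w^*,W^\perp,\Z)$. By Bayes' rule, a new draw from $[W\mid\mathcal L]$ has the form $W+\tau f$, where $\tau$ has density
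\begin{equation}\label{eq:dens}
\pi_n(\tau)\propto\exp\big\{-\tau X(W)-\tfrac12\tau^2\|f\|_H^2+\ell(W+\tau f)-\ell(W)\big\}.
\end{equation}
Here $\ell$ is the log-likelihood of the $O(h^{-2\nu})$ observations in a ball $s+h\B_L$ that contains the support of $f$, with $L$ depending only on $\eps$.

\textit{Step 2: the likelihood.} Fix $\eps$, and let $\vartheta=\theta\circ G$. Perturb $w_0(s_i)$ by $h^\nu z(x_i)$, where $z$ ranges over a compact subset of $C(\B_L)$. Uniformly in $i$ and $z$, the natural parameter changes by
\[
d_i=h^\nu\nabla\vartheta_i^\top z(x_i)+h^{2\nu}\big\{\tfrac12z(x_i)^\top\nabla^2\vartheta\,z(x_i)+o_P(1)\big\},
\]
where $\nabla\vartheta_i$ is evaluated at $(s_i,w_0(s_i))$ and $\nabla^2\vartheta$ at $(s,w_0(s))$. The log-likelihood changes by $\sum e_id_i-\frac12\{V+o_P(1)\}\sum d_i^2$. We have $h^{2\nu}\sum|e_i|=O_P(1)$, and $h^{2\nu}\sum e_iF(x_i)\to0$ in probability for each continuous $F$. The latter therefore holds uniformly over compact sets of $F$. Since $\nabla\vartheta=\nabla G/V$, \eqref{eq:riem} shows that the change in log-likelihood is
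\[
h^\nu\sum_ie_i\nabla\vartheta_i^\top z(x_i)-\frac1{2\sigma^2}\int_{\B_L}(\nabla G^\top z)^2+o_P(1),
\]
uniformly in $z$. By (a), we may take $z=\zeta+\tau\lambda^\nu\varphi(\cdot/\lambda)u$ and $z=\zeta$, and subtract. The terms containing both $e_i$ and $\zeta$ cancel. Since $(u,\lambda)$ is a function of $(s,w_0)$, a conditional-variance bound lets us replace $\nabla\vartheta_i$ by $a^{1/2}u/V$ in the remaining sum. Uniformly for bounded $\tau$, this gives
\[
\ell(W+\tau f)-\ell(W)=\tau A\Big\{\frac{N_\lambda}{a^{1/2}}-\lambda^{-\nu}\!\int\varphi(x)\,u^\top\zeta(\lambda x)\,\d x\Big\}-\tfrac12\tau^2A\|\varphi\|^2+o_P(1).
\]
Now use the identities
\[
\lambda^{-\nu}\!\int\varphi(x)\zeta(\lambda x)\,\d x=B_\lambda(W)-B_\lambda(w_0)+\lambda^{-\nu}\zeta(0),\qquad X_\lambda=\Lambda_\lambda-B_\lambda.
\]
The exponent in \eqref{eq:dens} becomes $S\tau-I\tau^2/2+o_P(1)$, where $I=\|f\|_H^2+A\|\varphi\|^2$ and
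\[
S=-u^\top\Lambda_\lambda(W)+(1-A)u^\top B_\lambda(W)+A\big\{u^\top B_\lambda(w_0)+a^{-1/2}N_\lambda-\lambda^{-\nu}u^\top\zeta(0)\big\}.
\]
The first two terms of $S$ are $o_\eps(1)$, by (b). Also $h^{-\nu}\{Y(s)-y_0(s)\}=a^{1/2}u^\top\zeta(0)+o_P(1)$. Hence Lemma \ref{lem:smooth} and \eqref{eq:const} give
\begin{equation}\label{eq:SI}
S=\frac{\hat Y-Y(s)}{a^{1/2}b^\nu}+o_\eps(1),\qquad I=c+o_\eps(1),
\end{equation}
and $h^{-\nu}\{\hat Y-Y(s)\}$ is tight.

\textit{Step 3: total variation.} For a draw $\tau$ from $\pi_n$, the variable $X(W+\tau f)=X(W)+\tau\|f\|_H^2$ has the same distribution as $X(W)$. For fixed small $\eps$, $X(W)$ is tight by (b), and $\|f\|_H$ is bounded away from zero. So $\tau$ is tight, which controls the tails of $\pi_n$. Since $S$, $I$, and $1/I$ are tight, Step 2 yields $\TV(\pi_n,\Gau(S/I,1/I))\to0$ in probability.

The map $\tau\mapsto\{G(s,W(s)+\tau f(s))-Y(s)\}/(a^{1/2}b^\nu)$ converges in probability to $\tau\mapsto\varphi(0)\tau$, in $C^1$ on bounded intervals. By a change of variables, $[Y(s)\mid\mathcal L]$ is within $o_P(1)$, in total variation, of
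\[
\Gau\big(Y(s)+a^{1/2}b^\nu\varphi(0)S/I,\ ab^{2\nu}\varphi(0)^2/I\big).
\]
By \eqref{eq:const} and \eqref{eq:SI}, this is within $o_\eps(1)$ of $\Gau(\hat Y,\hat v)$. Finally, $[Y(s)\mid s,\Z]$ is the conditional average of $[Y(s)\mid\mathcal L]$, while $\Gau(\hat Y,\hat v)$ depends only on $(s,\Z)$. By convexity,
\[
E\,\TV\big([Y(s)\mid s,\Z],\Gau(\hat Y,\hat v)\big)\le E\,\TV\big([Y(s)\mid\mathcal L],\Gau(\hat Y,\hat v)\big).
\]
The left side does not depend on $\eps$. Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:bvm}]
We first study the estimators. There are $n^{o(1)}$ averages $\bar Z_j$. H\"older continuity of $Y$ near $s$, (D), and Chebyshev's inequality give $\max_j|\bar Z_j-Y(t_j)|=O_P(n^{-\eta})$, which is smaller than every power of $\delta$.

Let $\Delta_j$ be the $r$-th difference of $W$ at $t_j$ with step $l\delta\mathbf e$, divided by $(l\delta)^\nu$. Its components are independent stationary sequences in $j$. Their covariance at lag $j$ is a constant times
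\[
\int_\R e^{\ii jx}\,|1-e^{\ii lx}|^{2r}\,(\delta^2\kappa^2+x^2)^{-\nu-1/2}\,\d x.
\]
Since $r\ge\nu+1/2$, the integrand is bounded by $C(1+|x|)^{-2\nu-1}$. So these sequences have uniformly bounded spectral densities, and hence uniformly square-summable covariances. Their variance is $C_r(\nu)+O(\delta^{1/2})$. Therefore $J^{-1}\sum_j\Delta_j\Delta_j^\top$ is $C_r(\nu)$ times the identity matrix, up to $O_P(\delta^{1/4})$.

Differences of order $r$ annihilate polynomials of degree at most $\nu$. Apply Lemma \ref{lem:osc}(iii) at each $t_j$, and note that $\nabla G(t_j,W(t_j))=\nabla G+O_P(\delta^\eta)$ uniformly in $j$. This gives
\[
Q_l=(l\delta)^{2\nu}\{aC_r(\nu)+O_P(\delta^\eta)\}.
\]
Thus $\hat\nu-\nu=O_P(\delta^\eta)=o_P(1/\log n)$, and $\hat a\to a$ and $V(\bar Z_0)\to V$ in probability. The bandwidth and variance in \eqref{eq:lk} consequently satisfy $\hat b/h\to\lambda_*$ and $h^{-2\nu}\hat v\to ca\lambda_*^{2\nu}=ca^p\sigma^{2(1-p)}$. For large $n$, they use only data farther than $\delta^{1/2}/2$ from $s$.

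Now apply Proposition \ref{prop:line} in Setting I. Condition (a) holds because $\zeta=0$. Condition (b) follows from \eqref{eq:spec}, since $\mathcal G_\eps$ has $O(\eps^{-1}\log\log(1/\eps))$ points. This proves \eqref{eq:bvm}.

If $(k,G,\kappa,\nu)$ has a prior, then $[Y(s)\mid\Z]$ is the posterior average of $[Y(s)\mid\Z,k,G,\kappa,\nu]$. The distribution $\hat{\mathcal N}(s)$ does not depend on these parameters. Convexity of $\TV$ and dominated convergence give the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:risk}]
\textit{Upper bound for kriging.} Let $\lambda^{2\alpha}=EV/(qEa)$ and $b=\lambda h$, and put $U_n=h^{-\nu}\{\hat Y(s;\alpha,b)-Y(s)\}$. By Lemma \ref{lem:smooth}, $U_n$ converges in distribution, and the second moment of the limit is the right side of \eqref{eq:krig}.

We claim that $U_n^2$ is uniformly integrable. Under the growth conditions, Fernique's theorem shows that the constant $C_0$ in Lemma \ref{lem:osc}(iii) has all moments. Hence $R_*$ has bounded moments of every order, and so has the part of $U_n$ that does not involve the $e_i$. The noise part converges in distribution to a Gaussian scale mixture with variance $(1-p)c\sigma^2\lambda^{-d}$. By stationarity, its second moment converges to the second moment of this limit. The claim follows. Since $\hat Y(s;\alpha,b)$ is linear in $\Z$, we obtain the upper bound in \eqref{eq:krig}.

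\textit{Lower bound for kriging.} Let $f$ belong to the reproducing-kernel space of the covariance function of $Y$, with norm $\|f\|_Y$. There is a variable $T_f$ with variance $\|f\|_Y^2$, in the closed linear span of $Y-EY$, such that $\mathrm{cov}(T_f,Y(t))=f(t)$. The variable $T_f-\sum f(s_i)e_i/EV$ is uncorrelated with every $Z_i$ and has covariance $f(s)$ with $Y(s)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:linlow}
\MSPE_{\mathrm K}\ge\frac{f(s)^2}{\|f\|_Y^2+\sum_if(s_i)^2/EV}.
\end{equation}

Let $f_W$ be the spectral density of $W_1$, normalized to be a probability density. By the Hermite expansion, $Y$ has spectral density $\sum_{j\ge1}A_jf_W^{*j}$, with $A_j\ge0$ and $\sum jA_j=\mathrm{var}(W_1(s))Ea$; see also Bevilacqua and Araya (2026). In the $j$-fold convolution, keep only the $j$ disjoint regions where all but one of the frequencies lie in a fixed large ball. This shows that $\liminf_{|\omega|\to\infty}f_W^{*j}(\omega)/f_W(\omega)\ge j$. So the spectral density of $Y$ is at least $Ea-o(1)$ times that of $W_1$ at high frequencies. It is also bounded below on compact sets.

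Taking $f=\varphi_b$, we obtain from \eqref{eq:riem} that the denominator in \eqref{eq:linlow} is at most
\[
\frac{b^{-2\nu}}{Ea}\Big\{(2\pi)^{-d}\!\int|\xi|^{2\alpha}\hat\varphi^2+\|\varphi\|^2+o(1)\Big\}.
\]
Letting $\eps\to0$ and using \eqref{eq:const} gives $\liminf h^{-2\nu}\MSPE_{\mathrm K}\ge c\lambda^{2\nu}Ea$. This proves \eqref{eq:krig}.

\textit{The conditional mean.} By Theorem \ref{thm:bvm}, $\mathrm{var}(Y(s)\mid\Z)\ge\{1-o_P(1)\}\hat v$. Fatou's lemma gives the lower bound in \eqref{eq:opt}. For the upper bound, let $\hat Y$ be the mean of $\hat{\mathcal N}(s)$, and put $U_n'=h^{-\nu}\{\hat Y-Y(s)\}$. By Lemma \ref{lem:smooth}, $U_n'$ converges in distribution, and the second moment of the limit is the right side of \eqref{eq:opt}. Use $\hat Y$ when $|U_n'-U_n|\le M$, which is an event determined by the data, and use $\hat Y(s;\alpha,b)$ otherwise. The scaled risk of this predictor is at most
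\[
E\min(U_n'^{\,2},\,2U_n^2+2M^2)+E\{U_n^2\,1(|U_n'-U_n|>M)\}.
\]
By uniform integrability of $U_n^2$, the limit superior of the first term is at most the right side of \eqref{eq:opt}, and the second term tends to zero as $M\to\infty$, uniformly in $n$.

\textit{Equality.} The condition on $a/V$ is the case of equality in H\"older's inequality. For Gaussian errors, it says that $|\nabla G|$ is constant on $\R^k$. The integral curves of $\nabla G$ are then complete straight lines, along which the Hessian $\mathbf H$ satisfies $\mathbf H'=-\mathbf H^2$. A nonzero symmetric solution blows up in finite positive or negative time, so $\mathbf H=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:freq}]
It is enough to check (a) and (b) of Proposition \ref{prop:line} in Setting II, because the parameters of $\mathcal N$ are then functions of $s$. Let $\mathbb P$ be the joint distribution of $(\Z,W)$ under the working model, and let $\mathbb Q$ be their joint distribution in Setting II. The conditional distribution of $W$ given $\Z$ is the same under both. So the Kullback--Leibler divergence $\KL\equiv\KL(\mathbb Q\,\|\,\mathbb P)$ equals the divergence between the two distributions of $\Z$.

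\textit{Step 1: $\KL\le Ch^{-d}$.} Let $w_\rho$ be the convolution of $w_0$ with $F^\rho$, where $F\in C_c^\infty(\B_1)$ has integral one and vanishing moments of orders $1,\dots,m$. Derivatives of order $j$ of $w_\rho-w_{2\rho}$ at $t$ are bounded by $C\rho^{-j}\osc_{2\rho}(w_0;t)$. By $\nu$-regularity and interpolation, $\|w_\rho-w_{2\rho}\|_H\le C\rho^{\nu-\alpha}=C\rho^{-d/2}$. Summing over dyadic multiples of $h$ gives $\|w_h\|_H^2\le Ch^{-d}$. Also, $|w_h(s_i)-w_0(s_i)|\le C\osc_{2h}(w_0;t)$ whenever $|t-s_i|\le h$. Averaging over these $t$ and using (D),
\[
\sum_i\{w_h(s_i)-w_0(s_i)\}^2\le Cn\int\osc_{2h}(w_0;t)^2\,\d t\le Ch^{-d}.
\]

The Mat\'ern prior satisfies $-\log\mathbb P(\sup_D|W|\le\rho)\le C\rho^{-d/\nu}$ for small $\rho$. This is Lemma 3 of van der Vaart and van Zanten (2011) for $\kappa=1$, and Anderson's inequality extends it to all $\kappa$. Shifting the center of the ball to $w_h$ reduces its probability by at most the factor $\exp(-\|w_h\|_H^2/2)$, by the Cameron--Martin formula and symmetry. So $\mathcal A\equiv\{w:\sup_D|w-w_h|\le h^\nu\}$ has prior probability at least $\exp(-Ch^{-d})$. Functions in $\mathcal A$ are uniformly bounded on $D$, and on bounded sets the divergence for one observation is at most $C\{w(s_i)-w_0(s_i)\}^2$. Restricting the prior to $\mathcal A$ and applying Jensen's inequality, as in Barron (1998), gives
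\[
\KL\le-\log\mathbb P(W\in\mathcal A)+C\sup_{w\in\mathcal A}\sum_i\{w(s_i)-w_0(s_i)\}^2\le Ch^{-d}.
\]

\textit{Step 2: transfer from $\mathbb P$ to $\mathbb Q$.} We use the entropy inequality
\begin{equation}\label{eq:dv}
E_{\mathbb Q}\,T\le\KL+\log E_{\mathbb P}\,e^T.
\end{equation}
Let $F$ be a measurable seminorm with $F(f)\le L_F\|f\|_H$. Gaussian concentration (Bogachev, 1998, Chapter 4) states that $\mathbb P(F(W)>E_{\mathbb P}F+x)\le\exp\{-x^2/(2L_F^2)\}$ for $x>0$. Taking $T=(F(W)-E_{\mathbb P}F)_+^2/(4L_F^2)$ in \eqref{eq:dv} gives
\begin{equation}\label{eq:transfer}
E_{\mathbb Q}F(W)^2\le C\big\{E_{\mathbb P}F(W)^2+L_F^2h^{-d}\big\}.
\end{equation}
Apply this to $F(w)^2=\int_D(|\Lambda_\lambda(w)|^2+\eps^2|B_\lambda(w)|^2)\,\d s$. By \eqref{eq:spec}, each term of the sum in (b) is at most $C\eps^2(1+\lambda^d)$. The sum is therefore at most $\eps$ times a power of $\log(1/\eps)$, which proves (b).

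Next, apply \eqref{eq:transfer} to $F(w)^2=h^{-2\nu}\int_D\osc_{Lh}(w;s)^2\,\d s$. By Lemma \ref{lem:osc}(i) and (ii), $E_{\mathbb Q}F(W)^2\le C$. Together with the $\nu$-regularity of $w_0$, this shows that
\[
\zeta=P+R\quad\text{on }\B_L,
\]
where $P$ is a random polynomial of degree at most $m$ and $\|R\|_{C^{\beta_0}(\B_L)}$ is tight. To prove (a), it remains to show that $P$ is tight.

\textit{Step 3: the data control $P$.} Let $M(w)$ be the expectation of $\arctan Z_1$ when its mean is $g(w)$. Then $M'(w)=\mathrm{cov}(\arctan Z_1,Z_1)\,\theta'(g(w))\,g'(w)$ is positive and continuous. Fix a half-open cube $\mathcal C\subset\B_L$. Let $U(s)$ be the average of $\arctan Z_i-M(W(s_i))$ over the sites in $s+h\mathcal C$, with $U(s)=0$ if this cube is not contained in $D$.

Under $\mathbb P$ and given $W$, this is an average of at least $h^{-2\nu}/C$ independent, bounded, mean-zero variables. By Hoeffding's inequality, the conditional expectation of $\exp\{U(s)^2/(Ch^{2\nu})\}$ is at most $2$. As $s$ runs through a lattice whose spacing is the side of $h\mathcal C$, there are $O(h^{-d})$ such cubes, and they are disjoint. So \eqref{eq:dv} gives $E_{\mathbb Q}\sum_sU(s)^2\le Ch^{2\nu-d}$. Averaging over translates of the lattice gives $E_{\mathbb Q}U(s)^2\le Ch^{2\nu}$ for uniform $s$. The same bound holds with $w_0$ in place of $W$, by a variance calculation under the true distribution. Subtracting,
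\begin{equation}\label{eq:pin}
\text{the average of }M(W(s_i))-M(w_0(s_i))\text{ over }s_i\in s+h\mathcal C\text{ is }O_P(h^\nu).
\end{equation}

Let $\|\cdot\|_\infty$ be the supremum norm on $\B_L$. By compactness of the unit sphere of polynomials, there is a finite family of cubes in $\B_L$ such that every nonzero $P$ of degree at most $m$ has constant sign, with $|P|\ge\|P\|_\infty/2$, on one of them. If $\|P\|_\infty\ge4\|R\|_\infty$, then $\zeta$ has constant sign on that cube, with $|\zeta|\ge\|P\|_\infty/4$. Since $w_0$ is bounded and $M'>0$, the average in \eqref{eq:pin} then has absolute value at least $\min(h^\nu\|P\|_\infty,1)/C$. Hence $\|P\|_\infty$ is tight. So $\zeta$ is tight in $C^{\beta_0}$ norm, and the Arzel\`a--Ascoli theorem gives (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wrong}]
Let $D'$ be a bounded neighborhood of $\bar D$, and define the seminorm $F_\rho$ by $F_\rho(w)^2=\rho^{-2\nu}\int_{D'}\osc_\rho(w;s)^2\,\d s$. By Lemma \ref{lem:osc}, $EF_\rho(W^0)\le C$ and $L_{F_\rho}\le C\rho^{d/2}$. Gaussian concentration and the Borel--Cantelli lemma show that $F_\rho(W^0)$ is almost surely bounded over dyadic $\rho\le1$, and hence over all $\rho\le1$. By Lemma \ref{lem:osc}(iii), $Y_0$ times a suitable cutoff is almost surely $\nu$-regular.

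Apply Theorem \ref{thm:freq} conditionally on $Y_0$, and put $\lambda_0=(\sigma^2/a_g)^{1/(2\alpha)}$ and $\hat Y=\hat Y(s;\alpha,\lambda_0h)$. Then $\tilde Y=\hat Y+o_P(h^\nu)$, and the endpoints of the prediction interval are
\[
\hat Y\pm zh^\nu\{c\,a_g^p\sigma^{2(1-p)}\}^{1/2}+o_P(h^\nu).
\]
Now apply Lemma \ref{lem:smooth} in Setting I to the true model, at each fixed $s$. With this $\lambda_0$, the variance \eqref{eq:limvar} equals \eqref{eq:wrong}. Integrating over $s$ gives both claims.
\end{proof}

\end{document}
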